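# Boxes for Posets with Interfaces: Patterns, Obstructions, and Axioms for Gluing-Parallel Posets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gluing-parallel posets are built from single events by parallel composition and by gluing along interfaces. They include both the series–parallel posets and the interval orders. Fahrenberg, Johansen, Struth and Ziemiański asked how to characterise this class, whether it has finitely many forbidden induced subposets, and in which algebraic setting it is free. We answer these questions, the first in terms of boxes resembling those of Brunet and Pym. A poset is gluing-parallel exactly when it avoids five six-element posets and its events can be listed without interleaving parallel boxes. It follows that there are factorially many minimal forbidden subposets, and that recognition is NP-complete already at height three. We also show that no system of equations of bounded size axiomatises gluing-parallel terms. All three difficulties disappear when interfaces may be permuted: the five posets are then the only obstructions, and a short list of axioms is complete for isomorphism and subsumption.

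## 1 Introduction

Series–parallel posets underlie the standard model of concurrent Kleene algebra [10]. Two theorems make them easy to work with. They are exactly the posets with no induced N [9, 15], and their isomorphism and subsumption relations are finitely axiomatised [8].

However, they omit many interval orders, which arise as soon as events have duration. Fahrenberg, Johansen, Struth and Thapa [4] therefore introduced *posets with interfaces*, or iposets, whose sequential composition may cut through events. The iposets generated from singletons by this *gluing* and by parallel composition are called *gluing-parallel*, or gp. Neither theorem has been extended to them, and the following questions are left open in [6].

- **Q1.** Which iposets are gp?
- **Q2.** Do gp-posets have finitely many minimal forbidden induced subposets?
- **Q3.** In which algebraic setting are gp-iposets freely generated?

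Eleven minimal forbidden subposets are known: five with six events, one with eight, and five with ten [4, 6]. The computer search of [1] stops at ten events, and leaves open whether any larger one exists. A freeness claim in [4] was refuted in [6]. For interval orders under gluing alone, a presentation is given in [2].

In this paper we answer the three questions. Our characterisation resembles one of Brunet and Pym [3], and our completeness proof follows their approach. They equip a poset with *boxes*, which are sets of events that a schedule may not interleave with other events. They characterise the term-definable posets with boxes by forbidden patterns, and prove completeness by transferring decompositions from posets to terms. We show that every iposet carries boxes implicitly, and that these control the order in which its interfaces can be listed.

**Note.** The boxes of [3] are extra data, and they constrain the order of events in time. Ours are determined by the poset, and they constrain a second order, running across concurrent events. This second order is akin to the event order of higher-dimensional automata [5].

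**Example 1** (Running example: forks and joins). Two events $v_0,v_2$ each launch two workers, and two events $v_1,v_3$ each wait for two workers:
$$v_0<x_3,x_0\qquad v_2<x_1,x_2\qquad x_0,x_1<v_1\qquad x_2,x_3<v_3.$$
We would like to glue two parallel forks to two parallel joins along a list of the four workers. The forks require $\{x_3,x_0\}$ and $\{x_1,x_2\}$ to be contiguous in that list. The joins require the same of $\{x_0,x_1\}$ and $\{x_2,x_3\}$. No list meets both demands. This poset is the eight-element obstruction of [1, 6]. We shall see that, apart from the five six-element posets, conflicts between boxes account for every obstruction.

In Section 2, we define boxes and characterise gp-iposets, which answers Q1. We also characterise the iposets obtained when permutations of interfaces are allowed.

In Section 3, we answer Q2 negatively. For $n$ divisible by 8, there are at least $n^{n/4-o(n)}$ minimal forbidden subposets with $n$ events. We also prove that recognising gp-posets is NP-complete.

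In Section 4, we turn to Q3. In the original signature there is no equational axiomatisation of bounded size, even with side conditions. With permutations as constants, we give a complete axiomatisation and identify the free algebra. Section 5 lists some further questions.

## 2 Iposets and their boxes

### 2.1 Definitions and elementary properties

The first three definitions follow [4, 6].

**Definition 2** (Iposet). An *iposet* $P$ consists of a finite set $E_P$ of events, a strict partial order $<_P$, a repetition-free list $s_P$ of minimal events, and a repetition-free list $t_P$ of maximal events. The lists are the *source* and *target interfaces*, and $S_P,T_P$ are their underlying sets. We write $P:n\to m$ if their lengths are $n$ and $m$. A *poset* is an iposet of type $0\to0$.

We write $P\sqsubseteq Q$ (*subsumption*) if some bijection $E_Q\to E_P$ preserves the order and both lists. We write $P\cong Q$ if some such bijection also reflects the order. The restriction $P|X$ is the induced order on $X$, with both lists filtered to $X$. The *height* of $P$ is the size of a longest chain.

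**Definition 3** (Compositions). If $P$ and $Q$ have disjoint events, $P\otimes Q$ is their disjoint union, with interfaces $s_Ps_Q$ and $t_Pt_Q$.

If $t_P=s_Q$ and $E_P\cap E_Q=T_P$, then $P\triangleright Q$ has events $E_P\cup E_Q$, interfaces $s_P$ and $t_Q$, and order
$$<_P\ \cup\ <_Q\ \cup\ (E_P\setminus T_P)\times(E_Q\setminus S_Q).$$
By renaming events, these operations extend to all isomorphism classes of suitable types.

In both compositions, each factor is an induced subposet of the result.

**Definition 4** (Terms). A *symmetry* is an antichain both of whose interfaces list all its events. The identity $\mathsf{id}_n$ is the symmetry on $n$ events whose two lists agree. The one-event iposets of types $0\to1$ and $1\to0$ are called $\mathsf{start}$ and $\mathsf{stop}$.

*Terms* are built with $\triangleright$ and $\otimes$ from $\mathsf{start}$, $\mathsf{stop}$ and the symmetries, and $[\![p]\!]$ is the value of $p$. A term is *plain* if its only symmetries are identities. An iposet is *gp* if it is the value of a plain term, and *sgp* (symmetric gp) if it is the value of any term.

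The fourth singleton iposet is $\mathsf{start}\triangleright\mathsf{stop}$, so this is the class gp of [4, 6]. We *name* the events of the constants in a term so that Definition 3 applies without renaming. The value of each subterm is then an induced subposet of the value of the term.

As in [4, 6], a gluing can be described by a partition of the events into three parts.

**Definition 5** (Covers and cuts). A *cover* of $P$ is a pair $(A,B)$ of disjoint sets of events such that $x<y$ implies $x\in A$ or $y\in B$. It is a *cut* if moreover $A\times B\subseteq{<}$. A cut is *proper* if $A$ and $B$ are non-empty.

**Fact 6.**

1. $(E_P\setminus T_P,\ E_Q\setminus S_Q)$ is a cut of $P\triangleright Q$.
2. Let $(A,B)$ be a proper cut of $P$, and let $\iota$ be any enumeration of $I=E_P\setminus(A\cup B)$. Then $P=P_1\triangleright P_2$, where $P_1$ is the order on $A\cup I$ with interfaces $s_P,\iota$, and $P_2$ is the order on $I\cup B$ with interfaces $\iota,t_P$.

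*Proof.* The first item holds because interface events are maximal in $P$ and minimal in $Q$.

For the second, the cover condition makes the events of $I$ maximal in $A\cup I$ and minimal in $I\cup B$. No event of $B$ is minimal in $P$, so $S_P\subseteq A\cup I$. Dually, $T_P\subseteq I\cup B$. Finally, a pair $x<y$ lies in $P_1$ if $y\notin B$, lies in $P_2$ if $x\notin A$, and otherwise belongs to $A\times B$. ∎

**Definition 7** (Boxes and layouts). A *box* of $P$ is a set of at least two events that induces a connected subposet. Two boxes are *parallel* if they are disjoint and no event of one is comparable with an event of the other.

A linear order $\prec$ *interleaves* two disjoint sets if neither set entirely precedes the other. A *layout* of $P$ is a linear order on $E_P$ in which both interfaces are increasing and no two parallel boxes are interleaved.

A layout need not extend $<_P$. A pair of parallel two-element boxes is called a $\mathbf{2{+}2}$.

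**Fact 8.** A linear order that interleaves the two chains of no $\mathbf{2{+}2}$ interleaves no two parallel boxes.

*Proof.* Let $\alpha,\beta$ be parallel boxes. Each comparable pair in $\alpha$ entirely precedes or entirely follows each comparable pair in $\beta$. The direction does not change when one of the pairs is replaced by another that shares an event with it. By connectedness, the direction is constant. ∎

### 2.2 Forbidden patterns

We say that $P$ *contains* $\mathbf Z$ if it has events $a_1,a_2,a_3,b_1,b_2,b_3$ with
$$a_1<b_1,\quad a_2<b_1,\quad a_2<b_2,\quad a_3<b_2,\quad a_3<b_3,\qquad a_1\not<b_2,\quad a_2\not<b_3,\quad a_3\not<b_1.$$

**Theorem 9.** Let $P$ be an iposet.

1. $P$ is sgp iff it does not contain $\mathbf Z$.
2. $P$ is gp iff it does not contain $\mathbf Z$ and it has a layout.

Before the proof, we relate $\mathbf Z$ to the known obstructions. It encodes exactly the five six-element posets of [4], which are called NN, M, W, LN and 3C.

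To see this, note first that $b_j\le a_i$ never holds: it would give either a cycle or one of the three excluded relations. For the same reason, the only possible relation $a_i\le a_j$ with $i\ne j$ is $a_2<a_1$, and the only possible one among the $b_j$ is $b_3<b_2$. So the six events are distinct, and only three further relations may hold:
$$a_1<b_3,\qquad a_2<a_1,\qquad b_3<b_2.$$
The first excludes the other two, and gives 3C. The four choices for the other two give NN, M, W and LN.

In particular, $\mathbf Z$ is connected, and it is the union of two copies of $\mathbf{2{+}2}$:
$$Z_1=\{a_1<b_1,\ a_3<b_2\},\qquad Z_2=\{a_2<b_1,\ a_3<b_3\}.$$

The proof of Theorem 9 uses two lemmas. The first says that a gluing never takes these configurations apart.

**Lemma 10.** Let $(A,B)$ be a cut. The union of two parallel boxes is disjoint from $A$ or from $B$. So is every occurrence of $\mathbf Z$.

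*Proof.* Let $\alpha,\beta$ be parallel boxes. Each contains a comparable pair, so each meets $A\cup B$. If $\alpha$ meets $A$, then $\beta$ misses $B$, because $A\times B\subseteq{<}$. Hence $\beta$ meets $A$, and so $\alpha$ misses $B$. The case where $\alpha$ meets $B$ is dual.

Now consider $\mathbf Z$. If $Z_1$ misses $B$, then $a_2<b_1$ forces $a_2\in A$, so $Z_2$ misses $B$ too. If $Z_1$ misses $A$, then $a_3<b_3$ forces $b_3\in B$, so $Z_2$ misses $A$ too. ∎

The second lemma is an order-theoretic form of the decomposition of bipartite graphs with no induced path or cycle on six vertices [12]; see also [7, 11]. We give a direct proof.

**Lemma 11.** A connected poset with at least two events that does not contain $\mathbf Z$ has a proper cut.

*Proof.* Write $x^\uparrow=\{y: x<y\}$, and let $U$ be the set of non-maximal events. Say that $u$ and $v$ *overlap* if $u^\uparrow\cap v^\uparrow$, $u^\uparrow\setminus v^\uparrow$ and $v^\uparrow\setminus u^\uparrow$ are all non-empty. We make two observations.

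(a) *If $\emptyset\ne U'\subsetneq U$, then $v^\uparrow\cap w^\uparrow\neq\emptyset$ for some $v\in U'$ and $w\in U\setminus U'$.*

Suppose not, and let $K=U'\cup\bigcup_{v\in U'}v^\uparrow$. Consider any $y<z$. If $y\in U'$, both events are in $K$. If $y\in U\setminus U'$, neither is. Indeed, each of the conditions $y\in v^\uparrow$, $z\in v^\uparrow$ and $z=v$, with $v\in U'$, would make $v^\uparrow$ meet $y^\uparrow$. So $K$ is a non-empty proper union of components, which is impossible.

(b) *If $u,v$ overlap and $w^\uparrow$ meets $u^\uparrow\setminus v^\uparrow$ or $v^\uparrow\setminus u^\uparrow$, then $u^\uparrow\cap v^\uparrow\subseteq w^\uparrow$.*

By symmetry, take $b_1\in w^\uparrow\cap(u^\uparrow\setminus v^\uparrow)$ and $b_3\in v^\uparrow\setminus u^\uparrow$. Any $b_2\in(u^\uparrow\cap v^\uparrow)\setminus w^\uparrow$ would complete an occurrence of $\mathbf Z$ with $(a_1,a_2,a_3)=(w,u,v)$.

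Now choose $u$ with $|u^\uparrow|$ maximum. Then $v$ overlaps $u$ whenever $v^\uparrow$ meets $u^\uparrow$ without being contained in it.

We claim that $w^\uparrow$ meets $u^\uparrow$ for every $w\in U$. Otherwise, (a) gives $v,w$ such that $v^\uparrow$ meets $u^\uparrow$, the set $w^\uparrow$ does not, and some $z$ lies in $v^\uparrow\cap w^\uparrow$. Since $z\notin u^\uparrow$, the event $v$ overlaps $u$. Then (b) gives $u^\uparrow\cap v^\uparrow\subseteq w^\uparrow$, a contradiction.

If no event overlaps $u$, then $w^\uparrow\subseteq u^\uparrow$ for all $w$, and $(\{u\},u^\uparrow)$ is a proper cut.

Otherwise, choose $v$ overlapping $u$ such that $B=u^\uparrow\cap v^\uparrow$ has minimum size. Let $A=\{w:B\subseteq w^\uparrow\}$. Both sets are non-empty, and $A\times B\subseteq{<}$. It remains to show that $w<y$ and $y\notin B$ imply $w\in A$. If $w^\uparrow$ meets $u^\uparrow\setminus v^\uparrow$, this is (b). If not, then $w^\uparrow\cap u^\uparrow\subseteq B$ and $y\notin u^\uparrow$. So $w$ overlaps $u$, and minimality gives $w^\uparrow\cap u^\uparrow=B$. ∎

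*Proof of Theorem 9.* We prove necessity by induction on terms. Constants are antichains, so they do not contain $\mathbf Z$. An occurrence of $\mathbf Z$ in $P\otimes Q$ lies in one factor because it is connected. The same holds in $P\triangleright Q$ by Lemma 10.

For plain terms we also construct a layout, using Fact 8.

- For a constant, take the order of its interface.
- For $P\otimes Q$, put the layout of $P$ before that of $Q$. A $\mathbf{2{+}2}$ either lies in one factor or has one chain in each, so it is not interleaved.
- For $P\triangleright Q$, the two layouts agree on the common interface, so some linear order extends both. By Lemma 10, every $\mathbf{2{+}2}$ lies in one factor, so this order is a layout.

For sufficiency in (2), let $P$ avoid $\mathbf Z$ and have a layout $\prec$. We argue by induction on the number of events. The case of at most one event is immediate.

If $P$ has a proper cut, apply Fact 6 with $I$ enumerated along $\prec$. Both factors are smaller, avoid $\mathbf Z$, and inherit layouts. Hence they are gp, and so is $P$.

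Suppose that $P$ has no proper cut, and consider its components with at least two events. There cannot be exactly one, since the proper cut given by Lemma 11 would be a proper cut of $P$. If there is none, let $X$ consist of the $\prec$-first event. If there are several, they are parallel boxes, so $\prec$ arranges them one after another. In that case, let $X$ be the initial segment of $\prec$ that ends with the last event of the first of them.

In both cases, $X$ is a non-empty proper initial segment and a union of components. As the interfaces are increasing, $P=P|X\otimes P|(E_P\setminus X)$, and the induction hypothesis applies.

Sufficiency in (1) follows by the same induction. If there is a proper cut, enumerate $I$ arbitrarily. Otherwise $P$ is disconnected by Lemma 11. For a component $X$, we then have $P=\pi\triangleright(P|X\otimes P|(E_P\setminus X))\triangleright\rho$ for suitable symmetries $\pi,\rho$. ∎

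**Remark 12.** The theorem can be compared with the enumeration in [1]. Call an iposet *interface consistent* if its two lists agree on their common events. Among those with four events, exactly one has no layout: the $\mathbf{2{+}2}$ with oppositely ordered full interfaces. Among those with five events, the ten posets containing a $\mathbf{2{+}2}$ contribute $22,9,9,4,4,2,0,0,0,0$ without a layout, for a total of 50. The computed differences between the numbers of interface consistent iposets and gp-iposets are $420-419$ and $3030-2980$.

## 3 Obstructions and recognition

### 3.1 Posets from staged graphs

We now generalise Example 1, so as to prescribe which boxes are parallel.

**Definition 13** (Staged graph). A *staged graph* $G$ is a finite bipartite graph with sides $L$ and $R$ and no isolated vertex, in which each vertex $v$ has a *stage* $\sigma(v)\in\mathbb N$. Two distinct vertices are *siblings* if they have the same side and the same stage.

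The events of the poset $P(G)$ are the vertices and edges of $G$. For $\ell\in L$, $r\in R$ and an edge $x$ with ends $\ell(x)\in L$ and $r(x)\in R$, we set:

- $\ell<x$ iff $\ell=\ell(x)$ or $\sigma(\ell)<\sigma(\ell(x))$;
- $x<r$ iff $r=r(x)$ or $\sigma(r(x))<\sigma(r)$;
- $\ell<r$ always.

There are no other relations, so $P(G)$ has height three.

Let $K$ be a set of events of $P(G)$. The *star* of a vertex is the set of its incident edges that belong to $K$. A linear order on the edges in $K$ is *admissible* if it never interleaves the stars of two siblings in $K$.

**Lemma 14.** $P(G)$ does not contain $\mathbf Z$. The poset $P(G)|K$ is gp iff the edges in $K$ have an admissible order.

*Proof.* The pair $(L,R)$ is a cut. By Lemma 10, every $\mathbf{2{+}2}$ and every $\mathbf Z$ misses $R$ or misses $L$. The two cases are dual, so we treat the first.

A $\mathbf{2{+}2}$ that misses $R$ has the form $\{\ell<x,\ \ell'<x'\}$. Since $\ell\not<x'$ and $\ell'\not<x$, we get
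$$\sigma(\ell)\le\sigma(\ell(x))\le\sigma(\ell')\le\sigma(\ell(x'))\le\sigma(\ell).$$
All these stages are equal. So $\ell=\ell(x)$ and $\ell'=\ell(x')$, and these vertices are siblings. Conversely, two siblings with one incident edge each always form a $\mathbf{2{+}2}$.

In an occurrence of $\mathbf Z$, applying this to $Z_1$ and $Z_2$ would give $a_1=\ell(b_1)=a_2$, which is impossible.

Two siblings with non-empty stars, taken together with those stars, form parallel boxes. So a layout restricts to an admissible order.

Conversely, take an admissible order. Attach each vertex of $K$ with a non-empty star to one edge of that star. Replace each edge by a block consisting of that edge and its attached vertices, and put the remaining vertices last. No $\mathbf{2{+}2}$ is interleaved, so this is a layout by Fact 8. Theorem 9 concludes the proof. ∎

### 3.2 Minimal obstructions

A *minimal obstruction* is a poset that is not gp, but all of whose proper induced subposets are gp. We obtain such posets from cycles, which also obstruct the consecutive-ones property [14]. A cycle of even length $N\ge4$ has vertices $v_i$ and edges $x_i=v_iv_{i+1}$, for $i\in\mathbb Z_N$. Its side $L$ consists of the vertices of even index.

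**Lemma 15.** If $G$ is a staged cycle, every proper induced subposet of $P(G)$ is gp.

*Proof.* After rotating the indices, we may assume that $K$ omits $v_0$ or $x_0$. Order the edges as $x_0\prec x_1\prec\dots\prec x_{N-1}$. The star of every vertex in $K$ is then an interval of the remaining edges. Disjoint intervals are not interleaved, so Lemma 14 applies. ∎

**Example 16.** Give all vertices the same stage, and suppose that there is an admissible order of all the edges. Let $x$ be the first edge, and let $x'\prec x''$ be its two neighbours on the cycle. The edges $x$ and $x''$ share a vertex, and $x'$ is incident to a sibling of that vertex. These two stars are interleaved, a contradiction.

So for every $k\ge2$ there is a minimal obstruction with $4k$ events. For $k=2$ it is Example 1. For $k=3$ it has twelve events, and is already new.

Using several stages gives many more.

**Theorem 17.** For every $m\ge1$, there are at least $(m!)^2/(8m)$ pairwise non-isomorphic minimal obstructions with $8m$ events and height three. In particular, gp-posets have no finite set of forbidden induced subposets.

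*Proof.* Take the cycle of length $4m$. Each side splits into $m$ antipodal pairs $\{v_i,v_{i+2m}\}$. On each side, assign the stages $1,\dots,m$ bijectively to these pairs. There are $(m!)^2$ such assignments.

In an admissible order of all the edges, the stars $\{x_{i-1},x_i\}$ and $\{x_{i-1+2m},x_{i+2m}\}$ are not interleaved. Hence
$$x_{i-1}\prec x_{i-1+2m}\iff x_i\prec x_{i+2m}.$$
Chaining these equivalences for $i=1,\dots,2m$ gives $x_0\prec x_{2m}\iff x_{2m}\prec x_0$, which is absurd. By Lemmas 14 and 15, each assignment yields a minimal obstruction.

The staged graph can be recovered from the poset. The sides $L$ and $R$ are the sets of minimal and maximal events. An edge $x$ has exactly $2\sigma(\ell(x))-1$ events below it. The stage of $\ell\in L$ is the least value of $\sigma(\ell(x))$ among the edges $x>\ell$. Finally, $\ell(x)$ is the vertex of greatest stage below $x$. The side $R$ is treated dually.

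So an isomorphism between two of our posets is an automorphism of the cycle that carries one assignment to the other. The cycle has $8m$ automorphisms, so each isomorphism class contains at most $8m$ assignments. ∎

### 3.3 Complexity of recognition

By Theorem 9, sgp-iposets can be recognised in polynomial time. For gp-posets, we reduce from not-all-equal satisfiability. An instance is a list of triples of variables, with repetitions allowed. The question is whether some truth assignment is non-constant on every triple. This problem is NP-complete [13].

**Theorem 18.** Deciding whether a poset is gp is NP-complete, even for posets of height three. A poset of height at most two is gp iff it does not contain $\mathbf Z$.

*Proof.* Membership in NP follows from Theorem 9 and Fact 8.

For hardness, we build a staged graph $G$ from an instance. Each variable $v$ that occurs in it gives two vertices $v^0,v^1\in L$, forming a stage of their own. Each triple $c=(v_1,v_2,v_3)$ gives three vertices $c_1,c_2,c_3\in R$, forming a stage of their own. For each such triple and each $i\in\mathbb Z_3$, we add the two edges
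$$v_i^0c_i\qquad\text{and}\qquad v_i^1c_{i+1}.$$
The poset $P(G)$ is computable in polynomial time. By Lemma 14, it suffices to show that $G$ has an admissible order iff the instance is satisfiable.

Given an admissible order, make $v$ true iff the star of $v^0$ precedes that of $v^1$. Comparing the two displayed edges shows that $v_i$ is true iff the star of $c_i$ precedes that of $c_{i+1}$. The three stars of $c$ are linearly ordered, so the three truth values are not all equal.

Conversely, take a satisfying assignment. For each triple, put $c_i$ before $c_{i+1}$ if $v_i$ is true, and after it otherwise. This relation is not cyclic, so it ranks the three vertices as $1,2,3$. Give each edge the rank of its end in $R$.

Call an edge *early* if its end in $L$ is $v^0$ with $v$ true, or $v^1$ with $v$ false. Call it *late* otherwise. Exactly one of the two displayed edges is early, namely the one of smaller rank. Hence all edges of rank 1 are early, and all edges of rank 3 are late.

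List the edges in four groups: rank 1, early of rank 2, late of rank 2, and rank 3. Ranks never decrease, so sibling stars in $R$ are not interleaved. Early edges precede late ones, so sibling stars in $L$ are not interleaved either. This order is admissible.

For the last claim, let $P$ have height at most two and avoid $\mathbf Z$. We construct a layout by induction on its size. The case of at most one event is trivial. If $P$ is disconnected, concatenate layouts of its components.

Otherwise, write $P=P_1\triangleright P_2$ using Lemma 11. Let $K_i$ be the set of events that are not isolated in $P_i$. An event in $K_1\cap K_2$ would be the middle of a three-element chain, so these sets are disjoint. By Lemma 10, every $\mathbf{2{+}2}$ lies in $K_1$ or in $K_2$. We therefore concatenate layouts of $P|K_1$ and $P|K_2$, and put the remaining events last. ∎

## 4 Axiomatic presentations

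### 4.1 Plain terms: no bounded axiomatisation

Variables in identities are typed, so even associativity is an infinite family of identities. We therefore bound the size of axioms rather than their number, and we allow arbitrary side conditions.

**Definition 19** ($k$-step). Let $l,r$ be plain terms with variables, such that $l$ has at most $k$ occurrences of $\otimes$ and every variable of $l$ occurs in $r$. Let $\theta$ substitute plain terms for the variables, with $[\![l\theta]\!]\cong[\![r\theta]\!]$. Replacing a subterm $l\theta$ by $r\theta$, or conversely, is a *$k$-step*.

A valid identity has the same variables on both sides, as one sees by substituting a very large iposet for one variable. So an equational derivation from valid identities with at most $k$ occurrences of $\otimes$ is a sequence of $k$-steps.

**Theorem 20.** For every $k$, there are two plain terms with isomorphic values that are not connected by any sequence of $k$-steps.

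*Proof.* Let $n=k+1$. The terms $c=\mathsf{stop}\triangleright\mathsf{start}$ and $d=c\triangleright c$ have type $1\to1$, and denote chains of two and three events. With powers taken under gluing, put
$$\begin{aligned}p&=(\mathsf{start}\otimes\mathsf{start})\triangleright(c\otimes d)^n\triangleright(\mathsf{stop}\otimes\mathsf{stop}),\\ q&=(\mathsf{start}\otimes\mathsf{start})\triangleright(d\otimes c)^n\triangleright(\mathsf{stop}\otimes\mathsf{stop}).\end{aligned}$$
Both terms denote the same poset $\Lambda$. It is the union of two chains
$$a_0<\dots<a_n\qquad\text{and}\qquad b_0<m_1<b_1<\dots<m_n<b_n.$$
Let $\alpha_i=\{a_{i-1},a_i\}$ and $\beta_i=\{b_{i-1},m_i,b_i\}$ for $1\le i\le n$. Two events from different chains are incomparable exactly when they lie in $\alpha_i$ and $\beta_i$ for the same $i$. This has the following consequence.

$(*)$ *If two disjoint sets, each with at least two events, are mutually incomparable, then one is some $\alpha_i$ and the other is contained in $\beta_i$.*

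Indeed, the sets must lie in different chains. Two events of the first chain have two common incomparable events only if they form some $\alpha_i$, and their common incomparable events then form $\beta_i$.

Call an occurrence $w_1\otimes w_2$ in a term *positive* if the values of $w_1,w_2$ have heights $2,3$, and *negative* if they have heights $3,2$. Let $w$ be any plain term with value $\Lambda$. We claim that $w$ has at least $n$ signed occurrences, and that they all have the same sign.

Fix $i$, and follow the parallel boxes $\alpha_i,\beta_i$ down from the root of $w$. At a gluing, they lie together in one factor, by Lemma 10. At a parallel composition, each lies in one factor, by connectedness. Constants are antichains, so some occurrence of $\otimes$ separates the two boxes. By $(*)$, its factors have exactly the events $\alpha_i$ and $\beta_i$. This gives $n$ distinct signed occurrences.

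Next, let $\prec$ be the layout constructed from $w$ in the proof of Theorem 9. In every occurrence $w_1\otimes w_2$, the events of $w_1$ precede those of $w_2$. By $(*)$, every signed occurrence separates some $\alpha_i$ from $\beta_i$, and it is positive iff $\alpha_i\prec\beta_i$. For $i<n$, we have
$$\alpha_i\prec\beta_i\iff a_i\prec b_i\iff\alpha_{i+1}\prec\beta_{i+1}.$$
This proves the claim, so we may speak of the sign of $w$.

Consider a $k$-step between terms $C[l\theta]$ and $C[r\theta]$ with value $\Lambda$. The first has more than $k$ signed occurrences. One of them therefore lies in the context $C$, or inside $\theta(x)$ for a variable $x$ of $l$. That occurrence reappears in $C[r\theta]$, with factors whose values are unchanged up to isomorphism. So the two terms have the same sign. Since $p$ is positive and $q$ is negative, no sequence of $k$-steps connects them. ∎

Inequational axioms of bounded size do not help. A subsumption that is not an isomorphism strictly changes the number of comparable pairs, always in the same direction and in every context. So a sound derivation of $p\le q$ could only use steps that are isomorphisms.

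### 4.2 Terms with symmetries: the free algebra

We now allow all symmetries. A *starter* is a term without $\mathsf{stop}$, and a *terminator* is a term without $\mathsf{start}$. The number of events outside the target interface is additive under both compositions. Hence a term is a starter iff all its events belong to its target interface, and dually for terminators.

Let $\gamma_{n,n'}$ be the symmetry that exchanges a block of $n$ events with a block of $n'$ events. We take all well-typed instances of the following axioms.

| | Axiom | Condition |
|---|---|---|
| A1 | $x\triangleright(y\triangleright z)=(x\triangleright y)\triangleright z$ | |
| A2 | $\mathsf{id}_n\triangleright x=x=x\triangleright\mathsf{id}_m$ | |
| A3 | $x\otimes(y\otimes z)=(x\otimes y)\otimes z$ | |
| A4 | $\mathsf{id}_0\otimes x=x=x\otimes\mathsf{id}_0$ | |
| A5 | $\pi\triangleright\rho$ and $\pi\otimes\rho$ equal the constants for their values | $\pi,\rho$ symmetries |
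| A6 | $(x\otimes y)\triangleright\gamma_{m,m'}=\gamma_{n,n'}\triangleright(y\otimes x)$ | $x:n\to m$, $y:n'\to m'$ |
| A7 | $(x\otimes y)\triangleright(z\otimes w)=(x\triangleright z)\otimes(y\triangleright w)$ | ($x$ starter or $w$ terminator) and ($y$ starter or $z$ terminator) |
| B | $(x\otimes y)\triangleright(z\otimes w)\le(x\triangleright z)\otimes(y\triangleright w)$ | |

Axiom B is the lax interchange law of [6], where it is also observed that certain instances are equalities. We write $\mathrm{Eq}$ for the congruence generated by A1–A7, and $\mathrm{Ineq}$ for the precongruence generated by A1–A7 and B. We will show that they axiomatise isomorphism and subsumption.

We first dispose of the order of interfaces. For two enumerations $\lambda,\mu$ of one set, let $\langle\lambda,\mu\rangle$ be the symmetry with source $\lambda$ and target $\mu$. Let $p,q$ be named terms with the same events, source set and target set. We write
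$$p\simeq q\quad\text{if}\quad\mathrm{Eq}\vdash p=\langle s_p,s_q\rangle\triangleright q\triangleright\langle t_q,t_p\rangle,$$
and $p\lesssim q$ if $\mathrm{Ineq}$ derives the corresponding inequality.

When $T_p=S_q=E_p\cap E_q$, we define
$$p\odot q=p\triangleright\langle t_p,s_q\rangle\triangleright q.$$
A term is *simple* if it is built with $\odot$ and $\otimes$ from $\mathsf{id}_0$, $\mathsf{id}_1$, $\mathsf{start}$ and $\mathsf{stop}$.

**Fact 21.**

1. $\simeq$ is an equivalence, $\lesssim$ is a preorder containing it, and both are compatible with $\odot$ and $\otimes$.
2. Up to $\simeq$, the operation $\odot$ is associative and has the symmetries as units. The operation $\otimes$ is associative and commutative, with unit $\mathsf{id}_0$.
3. A7 and B hold with $\odot,\simeq,\lesssim$ in place of $\triangleright,=,\le$.
4. Every term is related by $\simeq$ to a simple term.

*Proof.* Adjacent symmetries can be merged by A1 and A5, and identities can be removed by A2. Symmetries are both starters and terminators, so two uses of A7 give
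$$(\pi\triangleright p\triangleright\rho)\otimes(\pi'\triangleright p'\triangleright\rho')=(\pi\otimes\pi')\triangleright(p\otimes p')\triangleright(\rho\otimes\rho').$$
Together with A3, A4 and A6, this yields (1) and (2).

For (3), the symmetry inserted in $(x\otimes y)\odot(z\otimes w)$ has the form $\pi\otimes\pi'$. The displayed identity absorbs it into $z$ and $w$, without affecting the side condition.

For (4), each symmetry is related by $\simeq$ to a product of copies of $\mathsf{id}_1$. ∎

From now on, we treat the interfaces of values as sets. Following [3], we mirror restriction on terms. For a simple term $p$, let $p|X$ be obtained by replacing with $\mathsf{id}_0$ every constant whose event is outside $X$, and adjusting the symmetries implicit in $\odot$. By induction, its value is $[\![p]\!]|X$.

**Lemma 22** (Parallel splitting). Let $p$ be a simple term.

1. If $X,Y$ partition $E_p$ and are mutually incomparable, then $p\simeq p|X\otimes p|Y$.
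2. If $q$ is a simple term with the same value as $p$, and this value is an antichain, then $p\simeq q$.

*Proof.* We prove (1) by induction on $p$. Constants and parallel compositions are handled by Fact 21(2). For $p=q\odot r$, the induction hypothesis gives
$$p\simeq(q|X\otimes q|Y)\odot(r|X\otimes r|Y).$$
If $q|X$ is not a starter, it has an event outside $T_q$. That event is below every event of $r$ outside $S_r$. So $r|Y$ has no such event, and is a terminator. The same holds with $X$ and $Y$ exchanged. Hence A7 applies, and gives the result.

By (1), it suffices to prove (2) for values with at most one event. A term without events is provably $\mathsf{id}_0$, by A2 and A4. We show by induction that a term with one event is provably one of
$$\mathsf{id}_1,\qquad\mathsf{start},\qquad\mathsf{stop},\qquad\mathsf{start}\triangleright\mathsf{stop}.$$
A factor without events can be removed. The remaining case is a gluing whose factors share the event. By induction, the first factor is then $\mathsf{id}_1$ or $\mathsf{start}$, and the second is $\mathsf{id}_1$ or $\mathsf{stop}$, so A2 suffices. The four terms have different types, which proves (2). ∎

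For $K\subseteq M$, let $\mathsf{st}(K,M)$ be the product of one $\mathsf{id}_1$ for each event of $K$ and one $\mathsf{start}$ for each event of $M\setminus K$. It has source $K$ and target $M$. The terminator $\mathsf{te}(M,K)$ is defined dually.

The next lemma plays the role of Gischer's interpolation lemma [8]. We allow the cover to meet the interfaces, because the induction requires it.

**Lemma 23** (Sequential splitting). Let $p$ be a simple term whose value $P$ has events $E$ and interfaces $S,T$. Let $(A,B)$ be a cover of $P$, and put $I=E\setminus(A\cup B)$. There are simple terms $p',p''$ such that:

- the value of $p'$ is the order induced on $E\setminus B$, with interfaces $S\setminus B$ and $I$;
- the value of $p''$ is the order induced on $E\setminus A$, with interfaces $I$ and $T\setminus A$;
- $p'\odot p''\ \lesssim\ \mathsf{st}(S\setminus B,S)\odot p\odot\mathsf{te}(T,T\setminus A)$.

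If $(A,B)$ is a cut, the last relation can be taken to be $\simeq$.

*Proof.* We argue by induction on $p$.

*Constants.* There is at most one event, so terms $p',p''$ with the required values exist. The two sides have the same value, and Lemma 22(2) applies.

*Case $p=p_1\otimes p_2$.* Restrict the cover to each factor, and apply the induction hypothesis. The outer starter and terminator split into two factors each. By A7, the right-hand side is therefore the product of the right-hand sides for $p_1$ and $p_2$. Axiom B gives
$$(p_1'\otimes p_2')\odot(p_1''\otimes p_2'')\lesssim(p_1'\odot p_1'')\otimes(p_2'\odot p_2''),$$
so we take $p'=p_1'\otimes p_2'$ and $p''=p_1''\otimes p_2''$.

If $(A,B)$ is a cut, so are its restrictions. Moreover, $A$ misses $E_{p_1}$ or $B$ misses $E_{p_2}$. This says that $p_1'$ is a starter or $p_2''$ is a terminator. The same holds with the indices exchanged, so A7 can be used in place of B.

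*Case $p=p_1\odot p_2$.* Let $J$ be the common interface, and put $C=E_{p_1}\setminus J$ and $D=E_{p_2}\setminus J$. Since $C\times D\subseteq{<}$ and $(A,B)$ is a cover, we have $C\subseteq A$ or $D\subseteq B$. The axioms are invariant under reversing time, so we may assume $C\subseteq A$. Then $B\subseteq E_{p_2}$.

The pair $(C,B\cap J)$ is a cover of $[\![p_1]\!]$, because every non-maximal event of $p_1$ lies in $C$. The induction hypothesis gives $q',q''$ with
$$q'\odot q''\lesssim\mathsf{st}(S\setminus B,S)\odot p_1.$$
The value of $q''$ is the antichain $J$, with source $J\setminus B$ and target $J$. By Lemma 22(2), $q''\simeq\mathsf{st}(J\setminus B,J)$.

The induction hypothesis for $p_2$, with the cover $(A\cap E_{p_2},B)$, now gives $r',r''$ with
$$r'\odot r''\lesssim q''\odot p_2\odot\mathsf{te}(T,T\setminus A).$$
Combining the two relations, we obtain
$$(q'\odot r')\odot r''\lesssim\mathsf{st}(S\setminus B,S)\odot p\odot\mathsf{te}(T,T\setminus A).$$

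Take $p'=q'\odot r'$ and $p''=r''$. The gluing in $p'$ adds exactly the pairs $C\times(D\setminus B)$, so $p'$ has the required value. So does $p''$, because $E\setminus A=E_{p_2}\setminus A$. If $(A,B)$ is a cut, both auxiliary covers are cuts, and all these relations are $\simeq$. ∎

We can now prove completeness.

**Theorem 24.** For all terms $p,q$ of the same type,
$$[\![p]\!]\cong[\![q]\!]\iff\mathrm{Eq}\vdash p=q,\qquad\qquad[\![p]\!]\sqsubseteq[\![q]\!]\iff\mathrm{Ineq}\vdash p\le q.$$

*Proof.* For soundness, A1–A6 follow from Definition 3, and both compositions are monotone. The two sides of A7 and B have the same events and interfaces. The order of the left side is that of the right side, together with
$$(E_x\setminus T_x)\times(E_w\setminus S_w)\quad\text{and}\quad(E_y\setminus T_y)\times(E_z\setminus S_z).$$
This proves B. The side condition of A7 says exactly that both products are empty.

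For completeness, name the events so that the subsumption or isomorphism is the identity. By A2 and Fact 21, it suffices to prove the following statement.

*If simple terms $p,q$ have the same events and interface sets, and ${<_q}\subseteq{<_p}$, then $p\lesssim q$. If the two orders are equal, then $p\simeq q$.*

We argue by induction on $p$.

- If $p$ is a constant, use Lemma 22(2).
- If $p=p_1\otimes p_2$, then $E_{p_1}$ and $E_{p_2}$ are mutually incomparable in $q$ as well. Lemma 22(1) gives $q\simeq q|E_{p_1}\otimes q|E_{p_2}$, and we apply the induction hypothesis to each factor.
- If $p=p_1\odot p_2$, let $A=E_{p_1}\setminus T_{p_1}$ and $B=E_{p_2}\setminus S_{p_2}$. This pair is a cover of $[\![q]\!]$, and it is a cut if the orders are equal. The set $B$ misses the source and $A$ misses the target. So Lemma 23 gives $q'\odot q''\lesssim q$, with $\simeq$ if the orders are equal. The induction hypothesis applies to $p_1,q'$ and to $p_2,q''$, and the result follows. ∎

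Theorem 24 is a freeness result. Consider ordered categories whose objects are the natural numbers, equipped with a monotone operation $\otimes$ that adds types, and with constants for the symmetries. Suppose that two classes of arrows, the starters and the terminators, are distinguished, and that each contains the symmetries and is closed under both compositions. Among such structures satisfying A1–A7 and B, the sgp-iposets up to isomorphism are freely generated by one starter $0\to1$ and one terminator $1\to0$.

In particular, these axioms prove every valid equation or inequation between plain terms. None of them has more than two occurrences of $\otimes$ on a side. By Theorem 20, some of those derivations must pass through terms that contain a non-identity symmetry.

## 5 Future work

We have not listed all minimal obstructions. Theorem 9 describes the class without such a list, and Theorems 17 and 18 suggest that no convenient one exists. A classification may still be possible for posets of small width.

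Theorem 20 concerns equational and inequational reasoning. It does not exclude a finite axiomatisation of plain terms by inference rules with equational premises.

Finally, we have not considered choice or iteration. Theorem 24 supplies the counterpart of Gischer's theorem, on which a completeness proof for a concurrent Kleene algebra with interfaces could be built.
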